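\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\tM{\widetilde{M}}\def\tY{\widetilde{Y}}
\def\cS{\mathcal{S}}\def\cK{\mathcal{K}}\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}\def\cD{\mathcal{D}}
\def\sF{\mathsf{F}}\def\sV{\mathsf{V}}\def\sW{\mathsf{W}}
\DeclareMathOperator{\Ehr}{Ehr}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
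\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Effectiveness in equivariant Ehrhart theory]{Equivariant Ehrhart theory, fixed lattice points and degenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon proved that the equivariant $h^*$-series of a lattice polytope is effective if there is an invariant nondegenerate polynomial or an invariant lattice triangulation. We weaken these hypotheses for every finite group. As one consequence, the series is effective whenever each face contains a lattice point fixed by its stabilizer. As another, the effectiveness conjecture, which Clarke recently disproved, holds face by face for groups of prime order: the series of all faces are effective if and only if they are all polynomials.
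\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The usual proofs that the $h^*$-polynomial of a lattice polytope has nonnegative coefficients begin with a generic choice, of a triangulation or of a system of parameters. When a finite group acts on the polytope, it may be impossible to make this choice invariantly. The purpose of this paper is to prove equivariant nonnegativity in situations where no such choice exists.

We begin with the setting of \cite{Sta11,Sta23}. Throughout, a finite group $G$ acts on a lattice $M\cong\Z^d$ through an affine representation $\rho$, and $P\subset M_\R$ is an invariant lattice polytope of dimension $d$. The action extends linearly to $\tM=M\oplus\Z$ and preserves the last coordinate $\pr\colon\tM\to\Z$. For a lattice polytope $F\subset M_\R$, write $G_F$ for its stabilizer, $C_F$ for the cone over $F\times\{1\}$, and $S_F=\bigoplus_m S_{F,m}$ for the algebra $\C[C_F\cap\tM]$ graded by $\pr$. With $R(G)$ the complex representation ring, the \emph{equivariant $h^*$-series} is defined by
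\[
\Ehr(P,\rho;t):=\sum_{m\ge0}[S_{P,m}]t^m=\frac{h^*(P,\rho;t)}{\det(I-\tM_\C t)}\in R(G)[[t]],
\]
where $\det(I-Ut)=\sum_i(-1)^i[\bigwedge^iU]t^i$. A series is \emph{effective} if its coefficients are classes of representations. Each nonempty face $F$ of $P$ has its own series $h^*(F,\rho_F;t)\in R(G_F)[[t]]$, formed inside its affine span.

An element $f\in S_{P,1}$ defines a hypersurface in the toric variety $X=\Proj S_P$. Its \emph{degeneracy locus} $D(f)\subset X$ is the set of points where this hypersurface fails to meet a torus orbit transversally (see \eqref{e:degenerate}), and $f$ is \emph{nondegenerate} if $D(f)=\emptyset$. The main theorem of \cite{Sta23} is the following.

\begin{theorem}\cite[Theorem~1.4]{Sta23}\label{t:old}
Each condition below implies the next.
\begin{enumerate}
\item $P$ has a $G$-invariant regular lattice triangulation.
\item Some $G$-invariant $f\in S_{P,1}$ is nondegenerate.
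\item $S_P$ has a linear system of parameters (l.s.o.p.) whose span is a $\C G$-module isomorphic to $\tM_\C$.
\item $h^*(P,\rho;t)$ is effective.
\item $h^*(P,\rho;t)$ is a polynomial.
\end{enumerate}
A nonregular $G$-invariant lattice triangulation also gives \textup{(4)}.
\end{theorem}

All of these sufficient conditions for (4) pass through the following one \cite[Lemmas~4.27--4.28, Corollary~4.32]{Sta23}:
\begin{enumerate}
\item[($3'$)] The toric face ring of some $G$-invariant lattice polyhedral subdivision of $P$ has a l.s.o.p.\ whose span is a $\C G$-module isomorphic to $\tM_\C$.
\end{enumerate}
The \emph{effectiveness conjecture} \cite[Conjecture~1.2]{Sta23} asserted that (5) implies (4). Clarke \cite{Cla26} disproved it with two $6$-dimensional polytopes carrying an involution. For $|G|=2$ he also characterized (3) in terms of the faces of $P$, and found a polytope satisfying (4) but not ($3'$).

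Our main result gives two general criteria that reach beyond ($3'$).

\begin{theorem}\label{t:main}
Let a finite group $G$ act affinely on $M$, preserving a full-dimensional lattice polytope $P$. Then $h^*(P,\rho;t)$ is effective under either of the following conditions.
\begin{enumerate}
\item[(A)] There is a $G$-invariant lattice polyhedral subdivision $\cS$ of $P$, possibly trivial or nonregular, such that for every nonempty face $F$ of $\cS$, either $F$ contains a $G_F$-fixed lattice point or some $G_F$-invariant element of $S_{F,1}$ is nondegenerate.
\item[(B)] There is a $G$-invariant $f\in S_{P,1}$ such that $G$ acts freely on $D(f)$, and every face $F$ of $P$ whose torus orbit meets $D(f)$ either is $G$-invariant or contains a $G_F$-fixed lattice point.
\end{enumerate}
Neither \textup{(A)} nor \textup{(B)} implies \textup{($3'$)}.
\end{theorem}

Condition (2) implies both (A) and (B). Any invariant lattice triangulation satisfies (A), because the sum of the vertex monomials of a simplex is nondegenerate. The point of (A) is that the choices on different faces need not be compatible. Taking $\cS$ to be trivial gives the next statement.

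\begin{corollary}\label{c:fixed}
If every face $F$ of $P$ with $\dim F>1$ contains a $G_F$-fixed lattice point, then $h^*(P,\rho;t)$ is effective. This applies whenever the fixed polytope $P^H$ is a lattice polytope for every subgroup $H$ of $G$.
\end{corollary}

This criterion was stated as \cite[Corollary~7.10]{Sta11}. The erratum in \cite[Section~1]{Sta23} explains that the proof there is incomplete and leaves the statement open. The case $|G|=2$ was recovered in \cite{Cla26}.

For groups of prime order, condition (B) leads to an exact criterion, and repairs the effectiveness conjecture in the setting where it was disproved.

\begin{theorem}\label{t:prime}
If $G$ has prime order $p$, then the following are equivalent.
\begin{enumerate}
\item[(i)] $h^*(F,\rho_F;t)$ is effective for every nonempty face $F$ of $P$, including $P$.
\item[(ii)] $h^*(F,\rho_F;t)$ is a polynomial for every nonempty face $F$ of $P$, including $P$.
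\item[(iii)] Every nonempty $G$-invariant face $F$ whose affine span contains no $G$-fixed lattice point satisfies $p(\dim F^G+1)\le\dim F+1$.
\item[(iv)] $G$ acts freely on $D(f)$ for some $G$-invariant $f\in S_{P,1}$.
\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(iii) is the obstruction of \cite[Lemma~7.3]{Sta11}. Theorem~\ref{t:prime} says that, once it is tested on every face, no other obstruction remains.

We comment on the proofs and their sources. For (A) we use the pure sheaves of \cite{BBFK02,BL03}, whose use in Ehrhart theory goes back to \cite{BM03,Kar08}. Formulas for $h^*(P,\rho;t)$ in terms of an invariant subdivision appear in \cite{Sta25}. For (B) we realize $h^*(P,\rho;t)$ as a Hilbert series of a Hodge module on $\Spec S_P$ and pass to vanishing cycles along $f$. Modules of this kind occur in the theory of hypergeometric systems \cite{RS20}. Equivariant Hilbert series of Hodge filtrations are studied in \cite{DM20}, and graded (monodromic) Hodge modules in \cite{CD21,SaiT}. Lemma~\ref{l:recursion} is a relative of the specialization formula of \cite{Sch09}, and Lemma~\ref{l:rigid} adapts the rigidity argument of Atiyah and Hirzebruch \cite{AH70}.

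Section~\ref{s:sheaves} treats condition (A) and Corollary~\ref{c:fixed}. Section~\ref{s:hodge} treats condition (B) and Theorem~\ref{t:prime}. Section~\ref{s:examples} proves the last sentence of Theorem~\ref{t:main}. It also shows that ($3'$) does not imply (3), which together with \cite{Cla26} answers \cite[Question~4.33]{Sta23}.

\emph{Notation and Conventions}: We write $\tilde u=(u,1)$ for $u\in M$, and $L_F\subset\tM_\C$ for the complex span of $C_F$. The empty set is a face, with $C_\emptyset=\{0\}$. The complexes of all faces and of all proper faces of $F$ are $[F]$ and $\partial F$. The equivariant Hilbert series of a graded $\C H$-module is denoted $\Hilb_H$. We often use that $\tM_\C$ is isomorphic to its dual, its character being real.

\section{Pure sheaves and invariant subdivisions}\label{s:sheaves}

We review pure sheaves in Section~\ref{ss:pure}, show how to glue equivariant ones in Section~\ref{ss:models}, and prove that (A) implies effectiveness in Section~\ref{ss:A}.

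\subsection{Pure sheaves}\label{ss:pure}

Let $\cS$ be a lattice polytopal complex in $M_\R$. For $F\in\cS$, let $A_F=\Sym L_F^*$, with linear functions in degree $1$. A \emph{sheaf} $\cE$ on $\cS$ consists of graded $A_F$-modules $\cE_F$ and compatible graded $A_F$-linear restriction maps $\cE_F\to\cE_Q$ for faces $Q\subset F$. Its sections over a subcomplex $\cK$ are $\cE(\cK)=\varprojlim_{F\in\cK}\cE_F$. The sheaf is \emph{pure} if every $\cE_F$ is a finitely generated free $A_F$-module and every map $\cE_F\to\cE(\partial F)$ is surjective.

\begin{theorem}[{\cite[Section~5]{BL03}, \cite[Section~2]{BBFK02}}]\label{t:push}
If $\cS$ is a polyhedral subdivision of a polytope $F$ and $\cE$ is a pure sheaf on $\cS$, then the direct image $Q\mapsto\cE(\cS|_Q)$ is a pure sheaf on $[F]$.
\end{theorem}

The references work over $\R$, on the fan of cones $C_Q$. The complex version follows by restriction of scalars. Our degrees will lie in a single coset of $\Z$ in $\Q$, which amounts to a shift.

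\subsection{Equivariant models}\label{ss:models}

Let $H$ be a subgroup of $G$ preserving $\cS$. Let $\Gamma=s+\tM$ be an $H$-stable coset, where $s\in\tM_\Q$. For any subset of $\Gamma$, the vector space having it as a basis is graded by $\pr$.

\begin{definition}
An \emph{$(H,\Gamma)$-model} on $\cS$ is an $H$-equivariant pure sheaf $\cE$ such that $\cE_F\cong\C[C_F\cap\Gamma]$ as graded $\C H_F$-modules for every $F\in\cS$.
\end{definition}

These isomorphisms are not required to respect restriction maps.

\begin{lemma}\label{l:pushmodel}
If $\cS$ subdivides a polytope $F$, then the direct image of an $(H,\Gamma)$-model on $\cS$ is an $(H,\Gamma)$-model on $[F]$.
\end{lemma}
\begin{proof}
By Theorem~\ref{t:push}, it suffices to show that $\cE(\cK)\cong\C[\bigcup_{Q\in\cK}C_Q\cap\Gamma]$ as graded $\C H'$-modules whenever $H'\subset H$ preserves a subcomplex $\cK$. We induct on the number of faces. Remove from $\cK$ the $H'$-orbit of a maximal face $Q$ to obtain $\cK'$. The map $\cE(\cK)\to\cE(\cK')$ is onto, and its kernel is induced from the $\C H'_Q$-module $\ker(\cE_Q\to\cE(\partial Q))$. By the inductive hypothesis for $\partial Q$, this module is isomorphic to the span of the points of $\Gamma$ in the relative interior of $C_Q$. The inductive hypothesis for $\cK'$ finishes the proof.
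\end{proof}

The next lemma is an equivariant variant of the uniqueness of minimal extension sheaves in \cite{BBFK02}.

\begin{lemma}\label{l:glue}
Any two $(H,\Gamma)$-models on $\cS$ are equivariantly isomorphic. If $[F]$ has an $(H_F,\Gamma)$-model for every $F\in\cS$, then $\cS$ has an $(H,\Gamma)$-model.
\end{lemma}
\begin{proof}
We prove each claim by induction on the number of faces. Let $F$ be a maximal face, and let $\cS'$ be the complement of its orbit.

Let $\cE,\cE'$ be models, identified over $\cS'$, and put $B=\cE(\partial F)=\cE'(\partial F)$. Choose a graded $H_F$-stable subspace $B_0\subset B$ that generates $B$ minimally, and let $\phi\colon A_F\otimes B_0\to B$ be the resulting surjection. Lift $B_0$ equivariantly to $\cE_F$. The lift extends to a graded $H_F$-stable minimal generating space $B_0\oplus K$ of $\cE_F$. The map $K\to B$ lifts equivariantly through $\phi$, and after subtracting this lift we may assume that $K$ restricts to zero. Thus
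\[
\cE_F=(A_F\otimes B_0)\oplus(A_F\otimes K),
\]
with restriction map $(\phi,0)$. The same holds for $\cE'_F$ with some $K'$. The two modules have the same equivariant Hilbert series and $\Hilb_{H_F}(A_F)$ is invertible, so $K\cong K'$. The identification therefore extends $H_F$-equivariantly over $F$, and by translation over the orbit of $F$.

For the second claim, take an $(H,\Gamma)$-model on $\cS'$ and an $(H_F,\Gamma)$-model on $[F]$. By the first claim they are $H_F$-equivariantly isomorphic over $\partial F$. Glue them along such an isomorphism, and extend over the orbit of $F$ by inducing from $H_F$ to $H$.
\end{proof}

\subsection{Applications to effectiveness}\label{ss:A}

\begin{proposition}\label{p:models}
Let $\cS$ be as in condition \textup{(A)}. For every $F\in\cS$, every subgroup $H\subset G_F$ and every $H$-stable coset $\Gamma$, the complex $[F]$ has an $(H,\Gamma)$-model.
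\end{proposition}
\begin{proof}
We induct on $\dim F$. For the empty face take $\C[\{0\}\cap\Gamma]$.

Suppose first that $f=\sum_u\lambda_ux^{\tilde u}\in S_{F,1}$ is $G_F$-invariant and nondegenerate. Put $\cE_Q=\C[C_Q\cap\Gamma]$, and let restriction to a face delete the monomials outside its cone. Then $\cE_Q\to\cE(\partial Q)$ is onto. Let $v\in L_Q^*$ act as multiplication by
\[
\sum_{u\in Q\cap M}\lambda_u\langle\tilde u,v\rangle x^{\tilde u}\in S_{Q,1}.
\]
This defines an $H$-equivariant sheaf. Nondegeneracy makes $S_Q$ finite over $A_Q$ \cite[Theorem~4.8]{Bat93}. Choose $N$ with $\Gamma\subset\frac1N\tM$. The ring $\C[C_Q\cap\frac1N\tM]$ is finite over $S_Q$ and is Cohen--Macaulay of dimension $\dim L_Q$ \cite{Hoc72}, so it is free over $A_Q$. Its graded direct summand $\cE_Q$ is also free. Hence $\cE$ is a model.

Suppose now that $a\in F\cap M$ is fixed by $G_F$. Let $\cK$ be the complex of faces of $F$ not containing $a$. The faces $Q\in\cK$ and the pyramids $Q*a=\Conv(Q,a)$ form an $H$-invariant subdivision of $F$, namely the pulling refinement at $a$. By Lemma~\ref{l:pushmodel}, it is enough to find a model on this subdivision.

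For each rational $\mu\in[0,1)$ the coset $\Gamma-\mu\tilde a$ is $H$-stable. By induction and Lemma~\ref{l:glue}, there is an $(H,\Gamma-\mu\tilde a)$-model $\cE^\mu$ on $\cK$. Let $\eta$ be the coefficient of $\tilde a$ in $L_{Q*a}=L_Q\oplus\C\tilde a$, so that $A_{Q*a}=A_Q[\eta]$. The values of $\eta$ on $\Gamma\cap L_{Q*a}$ are rational and discrete. Hence only finitely many $\cE^\mu$ are nonzero, and
\begin{equation}\label{e:layers}
C_{Q*a}\cap\Gamma=\bigsqcup_{\mu}\ \bigsqcup_{j\in\Z_{\ge0}}\Big((\mu+j)\tilde a+C_Q\cap(\Gamma-\mu\tilde a)\Big).
\end{equation}
Define
\[
\cE_Q=\cE^0_Q,\qquad \cE_{Q*a}=\bigoplus_\mu\cE^\mu_Q\otimes\eta^\mu\C[\eta],
\]
where $\eta^\mu$ has degree $\mu$ and is fixed by $H$. The restriction maps are those of the $\cE^\mu$, followed by deleting all positive powers of $\eta$ when the target lies in $\cK$. These modules are free. By \eqref{e:layers} they are the required graded representations of $H_{Q*a}=H_Q$.

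We check surjectivity onto $\cE(\partial(Q*a))$ one power of $\eta$ at a time. On the coefficient of $\eta^0$ the map is the identity of $\cE^0_Q$. On the coefficient of $\eta^{\mu+j}$ with $\mu+j>0$, it is the surjection $\cE^\mu_Q\to\cE^\mu(\partial Q)$. Hence $\cE$ is a model.
\end{proof}

\begin{proof}[Proof of effectiveness under condition \textup{(A)}]
Proposition~\ref{p:models} and Lemma~\ref{l:glue} give a $(G,\tM)$-model on $\cS$, and Lemma~\ref{l:pushmodel} gives one, say $\cE$, on $[P]$. Write $\cE_P=A_P\otimes E$ with $E$ a graded $\C G$-module. Then $\Ehr(P,\rho;t)=\Hilb_G(E)/\det(I-\tM_\C t)$, so $h^*(P,\rho;t)=\Hilb_G(E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fixed}]
Faces of dimension at most $1$ are simplices, so the trivial subdivision satisfies (A). For the second statement, $F^{G_F}$ is a nonempty face of $P^{G_F}$ and so contains one of its vertices.
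\end{proof}

\section{Hodge modules and degenerate hypersurfaces}\label{s:hodge}

Section~\ref{ss:saito} lists the results of Saito that we need. Section~\ref{ss:series} attaches a series to a graded Hodge module, and Section~\ref{ss:toric} realizes $h^*(P,\rho;t)$ in this way. Section~\ref{ss:B} contains the applications.

\subsection{Hodge modules}\label{ss:saito}

In this paper, a \emph{Hodge module} on a smooth variety is a filtered algebraic left $\cD$-module $(\cM,\sF)$ that is a filtered direct summand of one underlying a finite direct sum of polarizable pure Hodge modules. It is regular holonomic, $\sF$ is a good filtration, and shifting $\sF$ gives another Hodge module. In dimension $n$, the de Rham complex $\DR(\cM)$ has $\Omega^i\otimes\cM$ in degree $i-n$, and $\sF_k\DR(\cM)$ has terms $\Omega^i\otimes\sF_{k+i}\cM$. The constructions below are functorial, so the statements pass to direct summands.

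\begin{enumerate}
\item[(H1)] \cite[5.1.6, 3.2.6]{Sai88} There is a unique filtered decomposition $\cM=\bigoplus_Z\cM_Z$ over irreducible closed subvarieties, where $\cM_Z$ is a Hodge module with strict support $Z$. If $Z$ is the origin of $\C^r$, then $\gr^\sF\cM_Z=\gr^\sF E\otimes\C[\partial_1,\dots,\partial_r]$, where $E\subset\cM_Z$ is the subspace killed by all coordinates.

\item[(H2)] \cite[3.2.1, 5.1.6, 5.2]{Sai88} Let $z$ be a coordinate on $\C^r$. Let $\sV^\bullet\cM$ be the Kashiwara--Malgrange filtration along $z=0$. It is decreasing, exhaustive and discretely indexed by $\Q$, and $\partial_zz-\alpha$ is nilpotent on $\gr_\sV^\alpha\cM$. The maps
\begin{align*}
z&\colon\sF_k\sV^\alpha\cM\to\sF_k\sV^{\alpha+1}\cM&&(\alpha>0),\\
\partial_z&\colon\sF_k\gr_\sV^\alpha\cM\to\sF_{k+1}\gr_\sV^{\alpha-1}\cM&&(\alpha<1)
\end{align*}
are bijective. If $\sW$ is the monodromy filtration of $\partial_zz-\alpha$, then
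\[
\cM^\alpha:=\textstyle\bigoplus_j\gr^\sW_j\gr_\sV^\alpha\cM\qquad(0\le\alpha\le1),
\]
with the induced filtration $\sF$, is a Hodge module on $\{z=0\}$.

\item[(H3)] \cite[Section~3.4]{Sai88} For $0\le\alpha<1$, the perverse sheaf $\DR(\gr_\sV^\alpha\cM)$ is the generalized $e^{-2\pi i\alpha}$-eigenspace of the monodromy on the vanishing cycles of $\DR(\cM)$ along $z$. For $\alpha\neq0$ one may use nearby cycles instead. The sign convention in the exponent will not matter.

\item[(H4)] \cite[5.3.1, 2.3.7]{Sai88} The filtered direct image $\pi_+\cM$ under a projective morphism $\pi$ is strict, and its cohomology modules are Hodge modules. Up to a shift of $\sF$, there is a canonical isomorphism $\gr^\sF\DR(\pi_+\cM)\cong R\pi_*\gr^\sF\DR(\cM)$.

\item[(H5)] \cite[3.11, 3.20]{Sai90} Let $B$ be a simple normal crossing divisor in a smooth $n$-fold. Let $\cL$ be a line bundle with a flat connection, logarithmic along $B$, with finite monodromy and all residues in $(0,1)$. Then $\cL(*B)$, filtered by $\sF_k\cD\cdot\cL(B)$, is a Hodge module, and canonically $\gr^\sF_{-i}\DR(\cL(*B))\cong\Omega^i(\log B)\otimes\cL[n-i]$.
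\end{enumerate}

\subsection{The series of a graded Hodge module}\label{ss:series}

Let $U=\bigoplus_{w\ge1}U_w$ be a finite-dimensional graded $\C G$-module, with a basis $z_1,\dots,z_r$ of degrees $w_1,\dots,w_r$. Then $G\times\C^*$ acts on $\A=\Spec\Sym U$. We identify $\cD$-modules on $\A$ with their global sections, and put $\theta=\sum_iw_i\partial_iz_i$.

\begin{definition}
A \emph{graded Hodge module} on $\A$ is a Hodge module $\cM$, with an action of $G$ compatible with $\cD$ and $\sF$, such that $\cM=\bigoplus_{\beta\in\Q}\cM_\beta$ is the sum of the generalized eigenspaces of $\theta$, and each $\sF_k\cM$ is a graded subspace.
\end{definition}

Here $z_i$ has degree $w_i$ and $\partial_i$ has degree $-w_i$. Every $\theta$-stable subspace of $\cM$ is graded. Define
\[
\Hilb(\cM)=\sum_{k,\beta}[\gr^\sF_k\cM_\beta]\,\tau^kq^\beta,\qquad
\Phi(\cM)=\Hilb(\cM)\prod_w\det(I-U_w^*\tau q^{-w}).
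\]
The bigraded module $\gr^\sF\cM$ is finitely generated over $\Sym(U\oplus U^*)$. An equivariant minimal free resolution shows that $\Phi(\cM)\prod_w\det(I-U_wq^w)$ is a Laurent polynomial in $\tau$ and $q^{1/N}$, for some $N$. We may therefore set
\[
h(\cM):=\Phi(\cM)|_{\tau=q=t}\in R(G)((t^{1/N})).
\]
These series are additive, and they commute with restriction to subgroups and with induction.

\begin{lemma}\label{l:recursion}
Suppose that $z=z_r$ has degree $w$ and spans a $G$-stable line with character $\chi$, and that the span of $z_1,\dots,z_{r-1}$ is $G$-stable. Then each $\cM^\alpha$ is a graded Hodge module on $\{z=0\}$, supported in $\Supp\cM$. Its degrees have the form $\beta-w\alpha$ with $\cM_\beta\ne0$, and
\begin{equation}\label{e:recursion}
\Phi(\cM)=\Phi(\cM^0)+\frac{1-\tau}{1-\chi q^w}\sum_{0<\alpha<1}q^{w\alpha}\Phi(\cM^\alpha)+\frac{q^w-\chi^{-1}\tau}{1-\chi q^w}\,\Phi(\cM^1).
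\end{equation}
In particular, if $z$ is $G$-invariant of degree $1$, then
\begin{equation}\label{e:vanishing}
h(\cM)=\sum_{0\le\alpha<1}t^\alpha h(\cM^\alpha).
\end{equation}
\end{lemma}
\begin{proof}
The filtrations $\sV$ and $\sW$ are stable under $G$ and $\theta$. The operator that grades modules on $\{z=0\}$ is $\theta-w\partial_zz$. It has generalized eigenvalue $\beta-w\alpha$ on the part of $\gr_\sV^\alpha\cM$ coming from $\cM_\beta$. This gives the first assertions, and $\Hilb(\cM^\alpha)=\Hilb(\gr_\sV^\alpha\cM)$.

The space $\sF_k\cM_\beta$ is finite-dimensional. By (H2) we have $\sF_k\sV^{j+1}\cM\subset z^j\sF_k\cM$, and the right side vanishes in degree $\beta$ for large $j$. Thus $\sV$ induces a finite filtration of $\sF_k\cM_\beta$, and
\[
\Hilb(\cM)=\sum_{\alpha\in\Q}q^{w\alpha}\Hilb(\gr_\sV^\alpha\cM).
\]
Put $b=\chi q^w$. By (H2), replacing $\alpha>0$ by $\alpha+1$ multiplies a summand by $b$, and replacing $\alpha<1$ by $\alpha-1$ multiplies it by $\tau/b$. Therefore
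\[
\Hilb(\cM)=\frac{\Hilb(\cM^0)}{1-\tau/b}
+\Big(\frac1{1-b}+\frac{\tau/b}{1-\tau/b}\Big)\sum_{0<\alpha<1}q^{w\alpha}\Hilb(\cM^\alpha)
+\frac{q^w\Hilb(\cM^1)}{1-b}.
\]
The bracket equals $(1-\tau)/((1-b)(1-\tau/b))$. The products defining $\Phi$ on $\A$ and on $\{z=0\}$ differ by the factor $1-\tau/b$, so \eqref{e:recursion} follows. For \eqref{e:vanishing}, set $\chi=1$, $w=1$ and $\tau=q=t$.
\end{proof}

We draw two consequences.

\begin{lemma}\label{l:effective}
Suppose that for every irreducible closed $\C^*$-stable subset $Z\neq\{0\}$ of $\Supp\cM$, some element of $U_1$ is fixed by the stabilizer $G_Z$ and is not identically zero on $Z$. Then $h(\cM)$ is effective.
\end{lemma}
\begin{proof}
We induct on $r$, for all groups at once. The summands in (H1) are graded, so their supports are $\C^*$-stable, and $G$ permutes them. Induction of representations preserves effectiveness, so we may assume that $\cM=\cM_Z$ and $G=G_Z$. If $Z=\{0\}$, which covers the case $r=0$, then (H1) gives $h(\cM)=\sum_k[\gr^\sF_kE]t^k$. Otherwise there is a nonzero invariant $z\in U_1$, and we apply \eqref{e:vanishing}. Each $\cM^\alpha$ inherits the hypothesis, by restricting linear forms to $\{z=0\}$. Hence each $h(\cM^\alpha)$ is effective.
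\end{proof}

\begin{lemma}\label{l:rigid}
Suppose that $\cM_\beta=0$ for all $\beta\in\Z$, and that $g\in G$ has no fixed point on $(\Supp\cM\smallsetminus\{0\})/\C^*$. Then $\Phi(\cM)(g)=0$.
\end{lemma}
\begin{proof}
We may assume that $G=\langle g\rangle$ and $g\cdot z_i=\zeta_iz_i$. Let $c(q)$ be the coefficient of a power of $\tau$ in $\Phi(\cM)(g)$. It is a rational function of $q^{1/N}$ whose expansion contains no integer power of $q$. It therefore suffices to show that it has no poles, since it is then constant.

Apply \eqref{e:recursion} to all $r$ coordinates in turn. On a point we have $\theta=0$, so there $\Phi$ does not involve $q$. Each function $q^{w\alpha}/(1-\zeta q^w)$ with $0\le\alpha\le1$ is bounded as $q\to0$ and as $q\to\infty$. Hence $c$ has no pole at $0$ or $\infty$.

Now let $\gamma\in\C^*$ and $J=\{i:\zeta_i\gamma^{w_i}\ne1\}$. If $y\in\Supp\cM$ and $z_i(y)=0$ for all $i\in J$, then $g\cdot y=\gamma\cdot y$, so $y=0$. It follows that each coherent graded $\cO_\A$-module $\gr^\sF_k\cM$ is finitely generated over $\C[z_i:i\in J]$. The graded trace of $g$ on it then has denominator $\prod_{i\in J}(1-\zeta_iq^{w_i})$, which is nonzero at $q=\gamma$. Since $c$ is a finite $\C[q^{\pm1}]$-linear combination of these traces, it has no pole over $q=\gamma$.
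\end{proof}

\subsection{The Hodge module of a polytope}\label{ss:toric}

Let $Y=\Spec S_P$, so that $X=(Y\smallsetminus\{0\})/\C^*$. The torus orbits of $Y$ are $O_F=\Hom(\tM\cap L_F,\C^*)$, for $F$ a face of $P$, and we write $T=O_P$. An element $f=\sum_u\lambda_ux^{\tilde u}$ of $S_{P,1}$ is \emph{degenerate} at $y\in O_F$ if the differential of $f|_{O_F}$ vanishes at $y$, that is, if
\begin{equation}\label{e:degenerate}
\sum_{u\in F\cap M}\lambda_u\,y(\tilde u)\,\tilde u=0\quad\text{in }L_F.
\end{equation}
Applying $\pr$ shows that this forces $f(y)=0$. The locus $D(f)$ is the image in $X$ of the nonzero degenerate points.

For a nonempty face $F$, let $c_F$ be the sum of the vectors $\tilde u$ over the vertices $u$ of $F$. Then $Y_F=\{x^{c_F}\neq0\}$ is the smallest torus-stable open subset of $Y$ containing $O_F$.

Let $U$ be the span of a finite $G$-stable set of nonconstant monomials generating $S_P$. Then $U_1=S_{P,1}$, and $Y$ is closed in $\A$. Functorial resolution of singularities \cite[Chapter~3]{Kol07} provides a projective resolution $\tY\to Y$ that is equivariant for $T\rtimes G$. It is toric, so $B=\tY\smallsetminus T$ has simple normal crossings. Let $\nu_1,\dots,\nu_m$ be the primitive ray generators of its fan, and put
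\[
\Xi=\{s\in(\tM_\R)^G:0<\langle s,\nu_i\rangle<1\text{ for all }i\}.
\]
This set is open in $(\tM_\R)^G$ and contains all small positive multiples of $c_P$. For a rational point $s\in\Xi$, let $\cO_Tx^s$ be the trivial line bundle with the connection $d+d\log x^s$. Let $\cM_s=\iota_+(\cO_Tx^s)$, where $\iota\colon T\to\A$ is the inclusion. As $\iota$ is an affine immersion, this is a single $\cD$-module.

\begin{proposition}\label{p:realize}
The module $\cM_s$ has the structure of a graded Hodge module, with degrees in $\pr(s)+\Z$, such that $h(\cM_s)=t^{\pr(s)}h^*(P,\rho;t)$.
\end{proposition}
\begin{proof}
The connection on $\cL=\cO_{\tY}x^s$ has finite monodromy and residues $\langle s,\nu_i\rangle\in(0,1)$. The morphism $\pi\colon\tY\to\A$ is projective and $\cM_s=\pi_+\cL(*B)$. By (H4) and (H5), $\cM_s$ is a Hodge module.

Let $G\times\C^*$ act on $\cL$, fixing the generator $x^s$. This action preserves the connection and the filtration. It therefore gives $(\cM_s,\sF)$ a $G$-action and an auxiliary $\Z$-grading. As a $\cD$-module, $\cM_s$ is generated by the elements
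\[
x^{s+u}\,\omega_T\otimes(dz_1\wedge\dots\wedge dz_r)^{-1}\qquad(u\in\tM),
\]
where $\omega_T$ is a translation-invariant volume form. Such an element has auxiliary degree $\pr(u)-\sum_iw_i$, and $\theta$ acts on it by $\pr(s+u)$. So the eigenspace grading of $\theta$ is the auxiliary grading shifted by $\pr(s)+\sum_iw_i$, and $\cM_s$ is a graded Hodge module.

Consider the sum over $k$ of $\tau^k$ times the equivariant Euler characteristic of $\gr^\sF_k\DR(\cM_s)$, with $q$ recording the auxiliary grading. We have $\Omega^i_\A=\cO_\A\otimes\bigwedge^rU\otimes\bigwedge^{r-i}U^*$, so the sum equals
\[
\tau^{-r}q^{-\pr(s)}[\textstyle\bigwedge^rU]\,\Phi(\cM_s).
\]
We can also compute it on $\tY$. There $\Omega^i(\log B)=\cO_{\tY}\otimes\bigwedge^i\tM_\C$, and $R\Gamma(\tY,\cO_{\tY})=S_P$ because toric singularities are rational. By (H4) and (H5), the sum is a power of $\tau$ times
\[
\sum_i(-\tau)^{d+1-i}[\textstyle\bigwedge^i\tM_\C]\Ehr(P,\rho;q)
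=[\bigwedge^{d+1}\tM_\C]\det(I-\tM_\C\tau)\Ehr(P,\rho;q).
\]
After shifting $\sF$ and twisting the $G$-action by a one-dimensional character, we obtain $\Phi(\cM_s)=q^{\pr(s)}\det(I-\tM_\C\tau)\Ehr(P,\rho;q)$. Now set $\tau=q=t$.
\end{proof}

\begin{proposition}\label{p:supports}
Let $f\in S_{P,1}$ be nonzero and $G$-invariant, and form the modules $\cM_s^\alpha$ using the coordinate $z=f$.
\begin{enumerate}
\item For $0\le\alpha<1$, $f$ is degenerate at every nonzero point of $\Supp\cM_s^\alpha$.
\item One can choose $s$ such that, if $\alpha_0$ is the fractional part of $\pr(s)$, then $\Supp\cM_s^{\alpha_0}$ is disjoint from $Y_F$ for every nonempty $G$-invariant face $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use (H3). Up to a shift, $\DR(\cM_s)=R\iota_*\mathbb L$, where $\mathbb L$ is the local system of flat sections of $\cO_Tx^s$.

(1) Suppose that $f$ is not degenerate at $y\in O_F$. There is a toric splitting $Y_F\cong O_F\times Y'$. Over a small ball around $y$ in $O_F$, the complex $R\iota_*\mathbb L$ is pulled back from $Y'$. Since $d(f|_{O_F})\ne0$ at $y$, an analytic change of coordinates over $Y'$ turns $f$ into one of the coordinates on the ball. Hence the vanishing cycles are zero near $y$.

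(2) Put $T^\circ=T\cap\{f\neq0\}$. Choose a proper birational map $\sigma\colon Y''\to Y$ from a smooth variety that is an isomorphism over $T^\circ$, such that $Y''\smallsetminus T^\circ$ is a simple normal crossing divisor $\bigcup_jE_j$. Let $m_j=\ord_{E_j}(f)\ge0$, and let $\ell_j$ be the linear form extending $u\mapsto\ord_{E_j}(x^u)$. Let $J$ be the set of $j$ such that $m_j>0$ and $\sigma(E_j)$ meets $Y_F$ for some nonempty $G$-invariant face $F$.

For such $j$ and $F$, the vector $c_F$ is $G$-fixed, $\ell_j(c_F)=0$ and $\pr(c_F)>0$. Thus the forms $\pr$ and $\ell_j\pm m_j\pr$, for $j\in J$, are all nonzero on $(\tM_\R)^G$. Choose a rational $s\in\Xi$ at which none of them takes an integer value.

Then $\alpha_0\neq0$, so we may work with nearby cycles. These depend only on the restriction to $\{f\ne0\}$, and they commute with proper direct image. So they are obtained by applying $R\sigma_*$ to the nearby cycles, along $f\circ\sigma$, of the derived direct image of $\mathbb L|_{T^\circ}$ on $Y''$. It suffices to show that $e^{-2\pi i\alpha_0}$ is not a monodromy eigenvalue at any zero of $f\circ\sigma$ lying over one of the sets $Y_F$ above.

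Near such a point there are coordinates $\xi_j$, adapted to the divisor, with $f\circ\sigma=\prod_j\xi_j^{m_j}$. Some index $j\in J$ occurs in this product. The stalk of the nearby cycles is the cohomology, with coefficients in $\mathbb L$, of the part of the Milnor fibre lying in $T^\circ$. The monodromy is induced by rotating $\xi_j$ through the angle $2\pi/m_j$. Its $m_j$th power is therefore the scalar $e^{\pm2\pi i\ell_j(s)}$ given by the monodromy of $\mathbb L$ around $E_j$. An eigenvalue $e^{-2\pi i\alpha_0}$ would make one of the numbers $\ell_j(s)\pm m_j\pr(s)$ an integer, contrary to the choice of $s$.
\end{proof}

\subsection{Applications to effectiveness}\label{ss:B}

\begin{proof}[Proof of effectiveness under condition \textup{(B)}]
If $G$ is trivial then (A) holds. Otherwise $f\ne0$, because $G$ fixes the identity of $T$ and acts freely on $D(f)$. Choose $s$ as in Proposition~\ref{p:supports}. By Proposition~\ref{p:realize} and \eqref{e:vanishing},
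\[
t^{\pr(s)}h^*(P,\rho;t)=\sum_{0\le\alpha<1}t^\alpha h(\cM_s^\alpha).
\]
We show that every summand is effective.

Let $\alpha\neq\alpha_0$. The degrees of $\cM_s^\alpha$ lie in $\pr(s)-\alpha+\Z$, so none is an integer. By Proposition~\ref{p:supports}(1) and Lemma~\ref{l:rigid}, $h(\cM_s^\alpha)(g)=0$ for all $g\ne\id$. The vertex monomials have no common zero on $Y\smallsetminus\{0\}$, so Lemma~\ref{l:effective}, applied to the trivial group, shows that $h(\cM_s^\alpha)(\id)$ has nonnegative coefficients. Each coefficient of $h(\cM_s^\alpha)$ is thus a virtual character equal to a nonnegative multiple of the regular character. Hence it is effective.

For $\alpha=\alpha_0$, let $Z\neq\{0\}$ be an irreducible closed $\C^*$-stable subset of $\Supp\cM_s^{\alpha_0}$. Its generic point lies in a unique orbit $O_F$, so $G_Z\subset G_F$. By Proposition~\ref{p:supports}, $f$ is degenerate somewhere on $O_F$ and $F$ is not $G$-invariant. By (B), $F$ contains a $G_F$-fixed lattice point $a$. Then $x^{\tilde a}$ has degree $1$, is fixed by $G_Z$, and is not identically zero on $Z$. Lemma~\ref{l:effective} now shows that $h(\cM_s^{\alpha_0})$ is effective.
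\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prime}]
Let $g$ generate $G$, and let $F$ be a nonempty invariant face. On $L_F$ the eigenvalue $1$ has multiplicity $a_F=\dim F^G+1$. The primitive $p$th roots of unity share a common multiplicity $k_F$, because the action is defined over $\Q$. Since $\dim F+1=a_F+(p-1)k_F$, the inequality in (iii) says that $a_F\le k_F$. The group $\pr((\tM\cap L_F)^G)$ contains $p$, so it is $\Z$ or $p\Z$. It is $p\Z$ exactly when the affine span of $F$ has no fixed lattice point.

(i)$\Rightarrow$(ii). The dimensions of the coefficients of $h^*(F,\rho_F;t)$ are the coefficients of the ordinary $h^*$-polynomial, and a representation of dimension zero vanishes.

(ii)$\Rightarrow$(iii). Suppose that the affine span of $F$ has no fixed lattice point. Then $\Ehr(F,\rho_F;t)(g)$, which is the Ehrhart series of $F^G$, is a series in $t^p$. Its pole of order $a_F$ at $t=1$ therefore recurs at each primitive $p$th root of unity. At those points $\det(I-L_Ft)(g)$ vanishes to order $k_F$, so $a_F\le k_F$.

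(iii)$\Rightarrow$(iv). Every fixed point of $X$ is represented by a point of
\[
Z_{F,\zeta}=\{y\in O_F: y(g\cdot u)=\zeta^{\pr(u)}y(u)\text{ for all }u\in\tM\cap L_F\}
\]
for some nonempty invariant face $F$ and some $\zeta$ with $\zeta^p=1$. Suppose that $Z_{F,\zeta}$ is nonempty. It is a coset of the fixed subgroup of $O_F$, so its image in $X$ has dimension $a_F-1$.

For $y\in Z_{F,\zeta}$, the left side of \eqref{e:degenerate} is a linear function of $f\in(S_{P,1})^G$. For $u\in F\cap M$ it sends $\sum_{j=0}^{p-1}x^{g^j\tilde u}$ to $y(\tilde u)\sum_j\zeta^jg^j\tilde u$. The vectors $\tilde u$ span $L_F$, so the image of this function is the $\zeta^{-1}$-eigenspace of $g$ in $L_F$. If $\zeta=1$, the rank is $a_F$. If $\zeta\ne1$, the existence of $y$ forces $\pr((\tM\cap L_F)^G)=p\Z$, and the rank is $k_F\ge a_F$ by (iii).

Hence the pairs $([y],f)$ with $y\in Z_{F,\zeta}$ and $f$ invariant and degenerate at $y$ form a variety of dimension less than $\dim(S_{P,1})^G$. There are finitely many pairs $(F,\zeta)$, so for a general invariant $f$ the set $D(f)$ has no fixed point. As $p$ is prime, $G$ acts freely on it.

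(iv)$\Rightarrow$(i). A face that is not invariant has trivial stabilizer. It therefore contains a lattice point fixed by its stabilizer, and its series is effective by Corollary~\ref{c:fixed}. If $F$ is invariant, then $D(f|_F)\subset D(f)$ by \eqref{e:degenerate}. So $F$ satisfies (B), and $h^*(F,\rho_F;t)$ is effective.
\end{proof}

\section{Comparison with systems of parameters}\label{s:examples}

Examples~\ref{e:nine} and~\ref{e:circuit} show that neither (A) nor (B) implies ($3'$). This completes the proof of Theorem~\ref{t:main}.

\begin{example}\label{e:nine}
Let $\zeta$ be a primitive ninth root of unity and $Q=\Conv(\zeta^j:j\in\Z/9\Z)\subset\Z[\zeta]\otimes\R$. Let $G$ be the group of order $27$ of lattice automorphisms $\zeta^j\mapsto\zeta^{mj+b}$, with $m\in\{1,4,7\}$ and $b\in\Z/9\Z$. Let $\Delta$ be the standard $6$-simplex with the trivial action, and put $P=Q\times\Delta$.

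The polytope $Q$ is the free sum of three triangles, indexed by $j$ modulo $3$, each centred at the origin. If $3\mid b$, the element above rotates or fixes each triangle. If $3\nmid b$, its cube is $j\mapsto j+3b$. So every orbit of an element on the vertices is a single point or contains a whole triangle. No proper face contains a whole triangle, so every proper face of $Q$ is fixed pointwise by its stabilizer. The origin is fixed by $G$. Hence the trivial subdivision of $P$ satisfies (A).

Let $\cS$ be an invariant lattice subdivision of $P$. We claim that $R=[1,\zeta]\times\Delta$ is a face of $\cS$. The unimodular triangle $\Conv(1,\zeta,\zeta^2)$ is a face of $Q$. The maps $j\mapsto j+1$ and $j\mapsto7j+2$ carry the oriented edge $(1,\zeta)$ to $(\zeta,\zeta^2)$ and $(\zeta^2,1)$. Suppose that $\cS$ contains a diagonal of $[1,\zeta]\times e$, for an edge $e$ of $\Delta$. Then it contains diagonals of all three squares of the prism $\Conv(1,\zeta,\zeta^2)\times e$, and these have distinct top endpoints. Refine $\cS$ to a lattice triangulation on this prism. The tetrahedron containing the bottom triangle has two diagonals with the same top endpoint, a contradiction.

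So every edge of $\cS|_R$ is an edge of $R$. Since $R$ is simple, a maximal cell of $\cS|_R$ contains all the neighbours of each of its vertices, and hence equals $R$. This proves the claim.

The toric face ring of $\cS$ therefore surjects onto $S_R$, and $\Spec S_R$ is the variety of $2\times7$ matrices of rank at most one. The matrices whose two rows sum to zero form a $7$-dimensional linear space, on which every $G$-invariant element of degree $1$ vanishes. The invariants of $\tM_\C$ have codimension $6$. Hence any space of linear forms isomorphic to $\tM_\C$ has a nonzero common zero, and ($3'$) fails. In particular, $P$ has no invariant lattice triangulation.
\end{example}

\begin{example}\label{e:circuit}
We refine the lattice in \cite[Example~2.17]{Sta23}. Let $L$ be the lattice generated by $e_1,\dots,e_6,f_1,\dots,f_6$ with the single relation $\sum_ie_i=\sum_if_i$. Put $c=\frac12\sum_{i\le3}(e_i+f_i)$ and $\tM=L+\Z c$, with $\pr(e_i)=\pr(f_i)=1$. Let $P$ be the convex hull of the twelve generators, and let $G=\langle g\rangle$ exchange $e_i$ and $f_i$.

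Each proper invariant face is a simplex whose vertices are exchanged in pairs, so it satisfies (iii) with equality. The affine span of $P$ contains the fixed lattice point $c-e_1-f_1$. By Theorem~\ref{t:prime}, condition (B) holds.

An element of $C_P\cap\tM$ has nonnegative coordinates, which are congruent modulo $\Z$ to $(\epsilon+\beta,\epsilon-\beta)$ for $i\le3$ and to $(\beta,-\beta)$ for $i>3$. Here $\epsilon\in\{0,\frac12\}$ and $\beta\in\R$. Unless all coordinates are integers, the degree is at least $3$. So the only lattice points of $P$ are its vertices. They form a circuit whose two triangulations are exchanged by $g$, so the only invariant lattice subdivision is trivial.

A l.s.o.p.\ as in ($3'$) would thus also be one for $\C[C_P\cap L]$. This contradicts Theorem~\ref{t:old}, since by \cite[Example~2.17]{Sta23} the $h^*$-series for the lattice $L$ takes the value $(1+t^6)/(1+t)$ at $g$.
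\end{example}

The last example modifies \cite[Example~4.37]{Sta23}. Together with \cite{Cla26}, it shows that no two of the conditions (3), ($3'$), (4) and (5) are equivalent.

\begin{example}
Let $\omega$ be a primitive cube root of unity, and let $G=\Z/3\Z$ act on $\Z[\omega]$ by multiplication. Let $P=\Conv(1,\omega,\omega^2)\times\Delta$, where $\Delta$ is the standard triangle with the trivial action. The ordered triangles $(0,\omega^j,\omega^{j+1})$ are permuted by $G$, and their orders agree on common edges. Fix an order on the vertices of $\Delta$. The staircase triangulations of the three products then glue to an invariant lattice triangulation of $P$, so ($3'$) holds.

On the face $[1,\omega]\times\Delta$, the invariant linear forms vanish on a $3$-dimensional linear space, as in Example~\ref{e:nine}. The invariants of $\tM_\C$ have codimension $2$, so (3) fails.
\end{example}

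The primality of $|G|$ enters the proof of Theorem~\ref{t:prime} through the fact that every stabilizer is trivial or all of $G$. We have not been able to remove this hypothesis.

\begin{question}
Are conditions (i) and (ii) of Theorem~\ref{t:prime} equivalent for every finite group?
\end{question}

\end{document}
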